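\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\epsilon}
\def\l{\lambda}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{A Converse to the Reciprocality Theorem\\ for Twisted Alexander Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A semisimple representation of a hyperbolic knot group, over any field, is conjugate to its dual if and only if its twisted Reidemeister torsion stays reciprocal under tensor product with every integral representation of finite image. In each dimension finitely many such twists suffice, and one suffices if the knot is fibered. No finite set of twists works in all dimensions, and the criterion fails for every nontrivial knot that is not hyperbolic.
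\end{abstract}

\section{Introduction}

The Alexander polynomial of a knot is unchanged, up to a unit, by the substitution $t\mapsto t^{-1}$. Its twisted versions, due to X.S.~Lin \cite{lin} and M.~Wada \cite{wada}, depend on a linear representation of the knot group, and they may or may not share this symmetry. We ask what the symmetry says about the representation.

We first fix notation. Let $k$ be a knot with exterior $X$ and group $\pi$, and let $\e:\pi\to\Z$ be the abelianization. Let $\F$ be a field and $\g:\pi\to{\rm GL}_n\F$ a representation. Put $\Phi(g)=t^{\e(g)}\g(g)$. Given a Wirtinger presentation with one redundant relator omitted, apply $\Phi$ to its matrix of Fox derivatives and remove the column of a generator $x_0$. If $M^0$ is the result, then Wada's invariant is
\begin{equation}\label{wada}
\tau_\g(t)=\frac{\det M^0}{\det\Phi(x_0-1)}\in\F(t).
\end{equation}
It is the Reidemeister torsion of $X$ with coefficients $\g\otimes t^\e$, taken to be $0$ when the twisted chain complex is not acyclic \cite{kitano,kl}. We write $\doteq$ for equality up to a factor $ct^j$ with $c\in\F^\times$. A rational function $f$ is {\it reciprocal} if $f(t^{-1})\doteq f(t)$. Making the substitution twice shows that one can then take $c=\pm1$.

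The {\it dual} $\bar\g$ sends $g$ to the inverse-transpose of $\g(g)$. We call $\g$ {\it self-dual} if it is conjugate to $\bar\g$. Poincar\'e duality gives
\begin{equation}\label{duality}
\tau_\g(t^{-1})\doteq\tau_{\bar\g}(t);
\end{equation}
see \cite{fkk} or the proof of Theorem 3.2 of \cite{hsw}.

\begin{remark}\label{ss}
Putting $\g$ in block triangular form in (\ref{wada}) shows that $\tau_\g$ is the product of the torsions of the composition factors of $\g$. Thus $\tau_\g$ depends only on the {\it semisimplification} of $\g$, the direct sum of those factors. By the Brauer--Nesbitt theorem, the semisimplification is determined by the characteristic polynomials of the matrices $\g(g)$.
\end{remark}

\begin{definition}
A {\it twist} is a representation $\b:\pi\to{\rm GL}_m\Z$ with finite image. We regard it as a representation over $\F$ when forming $\g\otimes\b$.
\end{definition}

An integer matrix of finite order has the same characteristic polynomial as its inverse. So Remark \ref{ss} and (\ref{duality}) give, for every twist $\b$,
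\begin{equation}\label{twistdual}
\tau_{\g\otimes\b}(t^{-1})\doteq\tau_{\bar\g\otimes\b}(t).
\end{equation}
Readers who prefer determinant $1$ may replace $\b$ by $\b\oplus\b$, which squares the torsion.

We will compute in finite covers. If $N\to X$ is a connected finite cover and $\rho$ is a representation of $\pi_1N$, let $\tau(N,\rho)$ be the torsion of $N$ with coefficients $\rho\otimes t^\e$. Shapiro's lemma \cite{fv} says that
\begin{equation}\label{shapiro}
\tau_{\g\otimes\Ind\rho}\doteq\tau(N,\g\otimes\rho).
\end{equation}
A {\it fibered cover} is such an $N$ together with a fibration over the circle with connected fiber $S$. We denote the monodromy by $f$ and the induced epimorphism by $\phi:\pi_1N\to\Z$. A cellular approximation of $f$ acts on the chains of $S$ with coefficients $\rho\otimes t^\e$ by matrices $A_i(t)$ over $\F[t^{\pm1}]$. Put
$$Z_\rho(s,t)=\prod_{i=0}^2\det\big(I-sA_i(t)\big)^{(-1)^{i+1}}.$$
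This too is the product of the corresponding functions for the composition factors of $\rho$. We need two standard facts \cite{fried,jiang}. First, if $z\in\F^\times$ and none of the three determinants vanishes identically in $t$ at $s=z$, then
\begin{equation}\label{zeta}
\tau(N,\rho\otimes z^\phi)\doteq Z_\rho(z,t).
\end{equation}
Only finitely many $z$ are excluded, since each determinant is $1$ at $s=0$. Second, the closed trajectory of the suspension flow through a fixed point of $f$ determines a conjugacy class $c$ in $\pi_1N$ with $\phi(c)=1$. Finitely many such {\it fixed classes} occur. If $\ind(c)$ is the index of the set of fixed points with class $c$, then the twisted Lefschetz formula reads
\begin{equation}\label{lefschetz}
Z_\rho(s,t)=1+s\sum_c\ind(c)\,t^{\e(c)}\tr\rho(c)+O(s^2).
\end{equation}

T.~Kitano \cite{kitano} proved reciprocality for orthogonal representations, and P.~Kirk and C.~Livingston \cite{kl} treated unitary ones. J.~Hillman, D.~Silver and S.~Williams \cite{hsw} proved that self-dual representations have reciprocal torsion, and they found an ${\rm SL}_3\Z$ representation whose torsion is not reciprocal. S.~Friedl, T.~Kim and T.~Kitayama \cite{fkk} extended the duality to other $3$-manifolds and sharpened it, and M.~Heusener and J.~Porti \cite{hp} proved a version for the twisted Alexander polynomials of semisimple representations. All of these results deduce a symmetry of the invariant from a property of the representation. We know of no earlier result in the opposite direction.

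In Section \ref{examples} we show that the literal converse of the theorem of \cite{hsw} is false for every nontrivial knot. For a hyperbolic knot it stays false if reciprocality is assumed for finitely many twists. For a torus knot or a satellite knot it stays false even if reciprocality is assumed for all twists.

In Section \ref{covers} we show that the closed trajectories of the fibered covers of a hyperbolic knot exterior meet every coset of every finite-index subgroup.

In Section \ref{condition} we prove the main result, Theorem \ref{main}: {\it for a hyperbolic knot and any field, $\tau_{\g\otimes\b}$ is reciprocal for all twists $\b$ if and only if the semisimplification of $\g$ is self-dual.} In fact these torsions determine the semisimplification. Once $n$ is fixed, one finite list of twists serves for all fields and all $\g$.

The use of twists is modeled on Weil's converse theorem for modular forms. The method of isolating periodic orbits by means of twisted torsion and finite quotients comes from Y.~Liu's work on profinite rigidity \cite{liu}, where the representations have finite image and the manifold varies. Here $\g$ is arbitrary, and $\e$ need not be a fibered class.

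\section{Examples}\label{examples}

\begin{example}\label{torus}
Let $k$ be a torus knot, with group $\<x,y\mid x^p=y^q\>$, where $2\le p<q$ are coprime. Let $\omega,\eta\in\C$ be roots of unity of orders $p,q$. For $P\in{\rm GL}_3\C$ define $\g:\pi\to{\rm SL}_3\C$ by
$$\g(x)={\rm diag}(1,\omega,\omega^{-1}),\qquad \g(y)=P\,{\rm diag}(\eta,1,\eta^{-1})\,P^{-1}.$$
When $P=I$, the matrix $\g(xy)$ does not have $1$ as an eigenvalue, so the same holds for generic $P$. A matrix in ${\rm SL}_3\C$ that is similar to its inverse has eigenvalue $1$. Hence $\g$ is not self-dual. Also $\g(y)$ has only finitely many proper nonzero invariant subspaces, and for generic $P$ the nonscalar matrix $\g(x)$ preserves none of them. Hence $\g$ is irreducible.

Let $\b$ be a twist, and form $\Phi$ from $\g\otimes\b$. Wada's invariant, computed from the presentation above, is
$$\tau_{\g\otimes\b}\doteq\frac{\det\Phi(x^p-1)}{\det\Phi(x-1)\,\det\Phi(y-1)}.$$
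The images of $x$ and $y$ under $\g\otimes\b$ are similar to their inverses. So each determinant is nonzero and reciprocal.
\end{example}

The remaining examples rest on two lemmas. The first will be used again in Section \ref{condition}.

\begin{lemma}\label{coset}
Let $\chi:\pi\to\F$ be an integer combination of traces of representations. If $\chi$ is not identically zero, then there is a coset $g_0K$ of a finite-index normal subgroup on which neither $\chi$ nor $\e$ has a zero.
\end{lemma}

\begin{proof}
Suppose $\chi(g_0)\ne0$. The representations are defined over a finitely generated subring of $\F$. That ring has a maximal ideal not containing $\chi(g_0)$, and the residue field is finite. Let $K$ be the common kernel of the reduced representations. Then $\chi$ has no zero on $g_0K$. Since $\e(K)\ne0$, we may change $g_0$ within its coset so that $\e(g_0)\ne0$. Now replace $K$ by $K\cap\e^{-1}(m\Z)$, where $m>|\e(g_0)|$.
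\end{proof}

\begin{lemma}\label{pair}
Let $\mathcal B$ be a set of twists. Suppose that $\a,\a'$ are complex representations of $\pi$ with different characters, and that $\tau_{\a\otimes\b}\doteq\tau_{\a'\otimes\b}\ne0$ for all $\b\in\mathcal B$. Then for some $n$ there is a semisimple $\g:\pi\to{\rm SL}_n\C$ that is not self-dual, although $\tau_{\g\otimes\b}$ is nonzero and reciprocal for all $\b\in\mathcal B$.
\end{lemma}

\begin{proof}
We may take $\a,\a'$ semisimple. For $\l\in\C^\times$ write $\a_\l=\a\otimes\l^\e$, so that $\tau_{\a_\l\otimes\b}(t)=\tau_{\a\otimes\b}(\l t)$. Put
$$\a_+=\a_{\l^2}\oplus\a'_\l\oplus\a'_\l\oplus\a,\qquad
\a_-=\a'_{\l^2}\oplus\a_\l\oplus\a_\l\oplus\a',\qquad \g=\a_+\oplus\bar\a_-.$$
Then $\det\a_+=\det\a_-$, so $\det\g=1$. For $\b\in\mathcal B$ we have $\tau_{\a_+\otimes\b}\doteq\tau_{\a_-\otimes\b}\ne0$, so $\tau_{\g\otimes\b}$ is nonzero and reciprocal by (\ref{twistdual}). Let $\chi=\tr\a-\tr\a'$. By Lemma \ref{coset} there is $g$ with $\chi(g)\ne0$ and $e=\e(g)\ne0$. For all but finitely many $\l$,
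$$\tr\g(g)-\tr\g(g^{-1})=(\l^e-1)^2\big(\chi(g)-\l^{-2e}\chi(g^{-1})\big)\ne0.\qedhere$$
\end{proof}

Every knot exterior has a fibered cover \cite{wy,agol,wise,pw}. Also, abelian subgroups of a knot group are separable, that is, they are intersections of finite-index subgroups \cite{hamilton}.

\begin{prop}\label{satellite}
If $k$ is a satellite knot, then for some $n$ there is a semisimple $\g:\pi\to{\rm SL}_n\C$ that is not self-dual, although $\tau_{\g\otimes\b}$ is nonzero and reciprocal for every twist $\b$.
\end{prop}

\begin{proof}
An essential torus $T$ splits $X$ into $X_1$ and $X_2$, and $\pi_1T$ is a proper subgroup of each $\pi_1X_i$. By separability there is a regular fibered cover $N$, with group $K$, such that the image of $\pi_1T$ in $\pi/K$ is proper in the image of each $\pi_1X_i$. Cut $N$ along the tori that lie over $T$. Every piece meets at least two of them, so the dual graph has a cycle. Hence there is a nonzero homomorphism $\theta:K\to\Z$ that vanishes on all of the pieces. On the other hand, $\phi$ is nonzero on each torus, because its kernel is free.

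Fix a transcendental number $z>1$, and put $\a^w=\Ind_K^\pi(z^\phi w^\theta)$ for $w\in\C^\times$. Let $\b$ be a twist. The determinants in $Z_\b$ have integer coefficients, so $\tau_{\a^1\otimes\b}\ne0$ by (\ref{shapiro}) and (\ref{zeta}). Each torus is acyclic with coefficients $z^\phi w^\theta\otimes\b\otimes t^\e$, since an element with $\phi\ne0$ acts without eigenvalue $1$. By the Mayer--Vietoris formula for torsion, the acyclicity and the torsion of $N$ are then determined by those of the pieces and the tori. These do not depend on $w$. So $\tau_{\a^w\otimes\b}\doteq\tau_{\a^1\otimes\b}$.

Choose $w$ so that $z^\phi w^\theta$ is not one of the finitely many $\pi$-conjugates of $z^\phi$. Then $\a^w$ and $\a^1$ have different characters on $K$, and Lemma \ref{pair} applies.
\end{proof}

\begin{prop}\label{finitefails}
Let $k$ be a hyperbolic knot and $\b_1,\dots,\b_r$ twists. Then for some $n$ there is a semisimple $\g:\pi\to{\rm SL}_n\C$ that is not self-dual, although every $\tau_{\g\otimes\b_i}$ is nonzero and reciprocal.
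\end{prop}

\begin{proof}
By separability of the peripheral subgroup, $X$ has a regular fibered cover with at least two boundary tori. Its group $K$ has first Betti number at least $2$. Fibering is an open condition on cohomology classes, so we may assume that $\phi$ is not proportional to $\e$. Let $\e(K)=d\Z$ and $\e_0=\e/d$. Choose distinct transcendental numbers $z_0,\dots,z_r>1$, and put $\chi_{j,\l}=z_j^\phi\l^{\e_0}$ for $\l\in\C^\times$. By (\ref{shapiro}) and (\ref{zeta}) there are nonzero rational functions $f_{ij}$ such that $(\Ind\chi_{j,\l})\otimes\b_i$ has torsion $f_{ij}(\l t^d)$.

Let $D_{ij}=\sum_a{\rm ord}_a(f_{ij})\,[a^{-1}]$, an element of the group ring $\Z[\C^\times]$. Substituting $\l u$ for the variable $u$ of $f_{ij}$ multiplies $D_{ij}$ by $[\l]$. Over a nonzero commutative ring, $r$ homogeneous linear equations in $r+1$ unknowns have a nonzero solution. So there are integers $n_{j,\l}$, finitely many nonzero and not all zero, with $\sum_{j,\l}n_{j,\l}[\l]D_{ij}=0$ for every $i$. Write $\sum n_{j,\l}\Ind\chi_{j,\l}=\a-\a'$, separating the positive and negative terms. Then $\tau_{\a\otimes\b_i}\doteq\tau_{\a'\otimes\b_i}\ne0$.

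By Lemma \ref{pair}, it remains to see that $\a$ and $\a'$ have different characters. It is enough that no two of the $\chi_{j,\l}$ are conjugate under $\pi$. If $x\in\pi$ carries $\chi_{j,\l}$ to $\chi_{l,\mu}$, then $\mu/\l>0$ and
$$(\log z_j)\,x\phi-(\log z_l)\,\phi=\log(\mu/\l)\,\e_0.$$
The element $x$ acts on $H^1(K;\R)$ with finite order and fixes $\e_0$. Working modulo $\e_0$ gives $j=l$, and summing over the powers of $x$ then gives $\l=\mu$.
\end{proof}

\section{Fibered covers}\label{covers}

In this section $k$ is hyperbolic. We use the following results about cube complexes, with the terminology of \cite{shepherd}; in particular, ``special'' means ``directly special.''

D.~Cooper and D.~Futer \cite{cf} showed that $\pi$ acts freely and cocompactly on a CAT(0) cube complex $\tilde C$ whose hyperplane stabilizers are commensurable with quasi-Fuchsian surface groups. The quotient $\tilde C/\pi$ has a special finite cover \cite{gm,reyes}. A subgroup is {\it convex} if it acts cocompactly on a convex subcomplex. Hyperplane stabilizers are convex. So are loxodromic cyclic subgroups and rank-two parabolic subgroups \cite{sw}.

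The next lemma is a variant of Theorem 1.6 of S.~Shepherd \cite{shepherd}, in which the subgroups $S_i$ are allowed to meet one another.

\begin{lemma}\label{separate}
Let $G\le\pi$ have finite index, and let $K$ be a finite-index normal subgroup of $G$. Let $g\in G$ be loxodromic, and let $S_1,\dots,S_r\le G$ be convex subgroups whose $G$-conjugates meet $\<g\>$ trivially. Then there are a finite-index subgroup $H\le G$ containing $g$ and a homomorphism $\psi:H\to\Z$ such that
$$\psi(g)=1,\qquad \ker\psi\subset K,\qquad \psi(H\cap xS_ix^{-1})=0\quad\text{for all $i$ and all $x\in G$}.$$
\end{lemma}

\begin{proof}
Represent $\<g\>$ and $S_i$ by local isometries of finite complexes $Y$ and $Y_i$ into $\tilde C/G$. For each $i$, Theorem 1.7 of \cite{shepherd} gives a special finite cover in which all elevations $\hat Y,\hat Y_i$ are embedded and $\hat Y_i$ has trivial wall projection onto $\hat Y$. This means that a loop in $\hat Y$ is null-homotopic if each of its edges is parallel to an edge of $\hat Y_i$. These properties pass to further finite covers, so one cover $\hat C$ works for all $i$. Let $\hat Y$ be the based elevation of $Y$.

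The canonical completion of F.~Haglund and D.~Wise (\cite{hw}; see \cite[Section 3]{shepherd}) is a finite cover of $\hat C$ that contains $\hat Y$ and retracts onto it. The retraction sends an edge either to a vertex or to an edge of $\hat Y$ parallel to its image in $\hat C$. It therefore kills every loop that lies over some $\hat Y_i$. Restrict the induced map to a finite-index normal subgroup $K_0$ of $G$ that lies in $K$ and in the group of this cover. We obtain $\psi_0:K_0\to\Z$ that vanishes on every $K_0\cap xS_ix^{-1}$ and has $d=\psi_0(g^e)\ne0$, where $e$ is the order of $g$ modulo $K_0$.

Let $\psi_1:\<g\>K_0\to\Z$ be the transfer followed by $\psi_0$. Then $\psi_1(g)=d$, and $\psi_1(h)=\sum_{j=0}^{e-1}\psi_0(g^jhg^{-j})$ for $h\in K_0$. So $\psi_1$ vanishes on each $K_0\cap xS_ix^{-1}$, and hence on each $\<g\>K_0\cap xS_ix^{-1}$. Take
$$H=\{h\in\psi_1^{-1}(d\Z): h\in g^{\psi_1(h)/d}K_0\},\qquad \psi=\psi_1/d.\qedhere$$
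\end{proof}

A finite cover supplied by the virtual fibering theorem might lie entirely inside a given finite-index subgroup. We need covers that do not.

\begin{prop}\label{fiber}
Let $K$ be a finite-index normal subgroup of $\pi$, and let $g_0\in\pi$. Then $X$ has a fibered cover whose group meets $g_0K$.
\end{prop}

\begin{proof}
After shrinking $K$, we may assume that $\tilde C/K$ is special.

We first find a loxodromic $g\in g_0K$ with no nontrivial power in a hyperplane stabilizer. The limit sets of these stabilizers are closed and nowhere dense in the sphere at infinity. They fall into finitely many orbits, and the convex core of a quasi-Fuchsian subgroup maps properly into $\mathbb H^3/\pi$. Hence only finitely many of them have diameter greater than a given positive number. Choose open disks $U,V$ with disjoint closures. Finitely many of the limit sets meet both, and we shrink $U$ to avoid these. Pairs of fixed points of loxodromic elements of $K$ are dense, so some $h\in K$ has its repelling point in $V$ and its attracting point in $g_0^{-1}U$. For large $j$, the element $g=g_0h^j$ is loxodromic, with one fixed point in $U$ and the other in $V$. No limit set contains both, so $g$ is as required.

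Apply Lemma \ref{separate} to $g$, $K$ and representatives of the conjugacy classes of hyperplane stabilizers. The complex $C_\infty=\tilde C/\ker\psi$ is special, since it covers $\tilde C/K$. It is an infinite cyclic cover of the finite complex $\tilde C/H$, with deck group generated by $g$. Its hyperplanes are compact, since $\psi$ kills their stabilizers in $H$. So the carriers of its hyperplanes have diameter at most some $D$ in the $1$-skeleton. Choose $j\equiv1\pmod{[\pi:K]}$ so large that every nontrivial $\sigma\in\<g^j\>$ moves every vertex of $C_\infty$ by more than $2D$.

We claim that $C_\infty/\<g^j\>$ is special. Each carrier is disjoint from its nontrivial translates, so the hyperplanes of the quotient are two-sided and neither self-intersect nor self-osculate. An inter-osculation would lift to hyperplanes $W,W'$ that cross, with $W$ osculating $\sigma W'$ for some $\sigma\in\<g^j\>$. A vertex common to the carriers of $W$ and $W'$ is then moved at most $2D$ by $\sigma$. So $\sigma=1$, which contradicts the specialness of $C_\infty$. This proves the claim. Consequently $H'=\psi^{-1}(j\Z)$ embeds in a right-angled Artin group \cite{hw}. It contains $g^j\in g_0K$.

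Let $p$ be a prime not dividing $[\pi:K]$. By T.~Koberda and A.~Suciu \cite[Proposition 6.3]{ks}, a right-angled Artin group has a RFRS tower whose terms have $p$-power index. Intersecting gives such a tower for $H'$. By I.~Agol's theorem (\cite[Theorem 5.1]{agol}; see \cite[Section 1]{as} for this form), some term $H''$ of any RFRS tower for $H'$ is the group of a fibered cover. The indices of $H''$ and $H'\cap K$ in $H'$ are coprime, so $H''(H'\cap K)=H'$. Hence $H''$ meets $g_0K$.
\end{proof}

\begin{remark}
Passing to a cover with compact hyperplanes is an idea from \cite{agolvh}. J.-F.~Lafont, Z.~Rao and H.~Sun \cite{lrs} prove a related statement, that surface subgroups realize every finite quotient.
\end{remark}

The monodromy $f$ of a fibered cover of $X$ can be taken to be pseudo-Anosov, and we always do so. A fixed point is {\it regular} if it is interior and is not a singularity of the invariant foliations. We call $g\in\pi_1N$ {\it regular} if it represents the class of such a point.

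A regular element is loxodromic, and its class has index $\pm1$. To recall why, give the interior of $S$ its singular flat metric. The completed universal cover is CAT(0), and a lift of $f$ fixes at most one of its points. Otherwise it would preserve a geodesic segment, while rescaling both of its transverse measures. Thus a regular fixed point is alone in its class, and that class is not peripheral.

The next statement is a weak Chebotarev theorem. For a single flow much more is known \cite{mcmullen}.

\begin{prop}\label{chebotarev}
Every coset $g_0K$ of a finite-index normal subgroup of $\pi$ contains a regular element of some fibered cover.
\end{prop}

\begin{proof}
By Proposition \ref{fiber}, we may assume that $g_0$ lies in the group $G$ of a fibered cover $N$. Lift the suspension flow to a flow $\varphi_u$ on the cover with group $G\cap K$. Let $\sigma$ be the deck transformation given by $g_0$, and let $\Sigma$ be a component of the preimage of $S$. The map $\varphi_1$ permutes these components cyclically. So for infinitely many $m>0$, the map $h=\sigma^{-1}\varphi_m$ takes $\Sigma$ to itself. It preserves the lifted foliations and scales them by $\l^{\pm m}$, where $\l>1$ is the dilatation of $f$.

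Choose a foliated rectangle $Q$ in the interior of $\Sigma$ that contains no singularity. The lifted foliations are those of a pseudo-Anosov return map, so they are minimal \cite[Expos\'e 9]{flp}. Hence every sufficiently long nonsingular unstable segment crosses the middle third of $Q$ from side to side. For large $m$, the long thin rectangle $h(Q)$ therefore crosses $Q$ completely. It follows that $h$ has a fixed point in $Q$.

This point projects to a regular fixed point of $f^m$ whose trajectory is represented by some $g\in g_0(G\cap K)$. The $m$-fold cyclic cover of $N$ with monodromy $f^m$ is a fibered cover in which every $G$-conjugate of $g$ is regular.
\end{proof}

\section{Necessary and sufficient condition for reciprocality}\label{condition}

The first lemma recovers a function of two variables from torsions in one variable.

\begin{lemma}\label{twovariable}
Let $\F$ be algebraically closed. Suppose that $\g,\g'$ satisfy $\tau_{\g\otimes\b}\doteq\tau_{\g'\otimes\b}$ for every twist $\b$ for which both sides are nonzero. Let $N$ be a fibered cover and $\rho:\pi_1N\to{\rm GL}_m\Z$ a representation with finite image. Then
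$$R(s,t)=Z_{\g\otimes\rho}(s,t)/Z_{\g'\otimes\rho}(s,t)$$
does not depend on $t$.
\end{lemma}

\begin{proof}
Let $q\ne{\rm char}\,\F$ be a prime, let $\zeta\in\F^\times$ have order $q$, and let $B$ be the companion matrix of $1+x+\dots+x^{q-1}$. For $j\in\Z/q$, the representation $\b_j=\Ind(\rho\otimes B^{\phi+j\e})$ is a twist. Over $\F$ the matrix $B$ is diagonalizable, with eigenvalues $\zeta,\dots,\zeta^{q-1}$. If $q$ is large, none of these is excluded in (\ref{zeta}), for either $\g\otimes\rho$ or $\g'\otimes\rho$. Then (\ref{shapiro}) and (\ref{zeta}) give
$$\tau_{\g\otimes\b_j}\doteq\prod_{i=1}^{q-1}Z_{\g\otimes\rho}(\zeta^i,\zeta^{ij}t)\ne0,$$
and likewise for $\g'$. Hence $\prod_iR(\zeta^i,\zeta^{ij}t)\doteq1$ for every $j$.

Fix $a\in\F^\times$. For $i,l\in\Z/q$, let $\nu(i,l)\in\Z$ be the order of $R(\zeta^i,t)$ at $t=\zeta^la$ if $i\ne0$, and let $\nu(0,l)=0$. We have shown that $\sum_i\nu(i,l+ij)=0$ for all $j,l$. In other words, $\nu$ sums to zero on every nonvertical line in $(\Z/q)^2$. Adding the $q$ such lines through $(1,l)$ gives
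$$q\,\nu(1,l)+\sum_{i\ne1}\sum_{l'}\nu(i,l')=0.$$
So $\nu(1,l)$ is independent of $l$. Thus if $R(\zeta,t)$ has a zero or pole in $\F^\times$, it has at least $q$ of them. Their number is bounded independently of $q$. Therefore $R(\zeta,t)$ is a monomial in $t$ for all large $q$.

The exponents of these monomials are also bounded, so some exponent $b$ occurs for infinitely many $\zeta$. It follows that $R(s,ut)=u^bR(s,t)$ identically in $s,t,u$. Since $R(0,t)=1$, we have $b=0$.
\end{proof}

The second lemma singles out one term of (\ref{lefschetz}), in any characteristic.

\begin{lemma}\label{isolate}
Let $k$ be hyperbolic, and let $g$ be a regular element of a fibered cover $N$. There is an integer combination $T$ of characters of integral representations of $\pi_1N$ with finite image such that $T(g)\ne0$ in $\F$, while $T$ vanishes on all other fixed classes.
\end{lemma}

\begin{proof}
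Put $G=\pi_1N$, and let $b$ represent another fixed class. If $b$ is parabolic, let $S_b$ be the maximal parabolic subgroup of $G$ containing it. Otherwise let $S_b=\<b\>$. No nontrivial power of $g$ is conjugate into $S_b$. This is clear in the first case. In the second, applying $\phi$ to $g^i=xb^jx^{-1}$ gives $i=j$. Roots in a torsion-free Kleinian group are unique, so $g$ and $b$ would be conjugate.

Apply Lemma \ref{separate} to $g$ and $S_b$, with $K=G$. Choose a prime $\ell>[G:H]$ different from ${\rm char}\,\F$, and let $G$ permute the cosets of $\psi^{-1}(\ell\Z)$. Then $g$ has a cycle of length $\ell$. Every cycle of $b$ has length at most $[G:H]$, since $\psi$ kills any conjugate of a power of $b$ that lies in $H$. So over the algebraic closure of $\F$, a primitive $\ell$th root of unity is an eigenvalue of the permutation matrix of $g$ but not of that of $b$. Their characteristic polynomials therefore differ over $\F$. Equivalently, some exterior power $\rho_b$ of the permutation representation has $\tr\rho_b(g)\ne\tr\rho_b(b)$ in $\F$. Take
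$$T=\prod_b\big(\tr\rho_b-\tr\rho_b(b)\big),$$
with one factor for each of the other fixed classes. Expanding expresses $T$ in terms of characters of tensor products.
\end{proof}

\begin{prop}\label{rigidity}
Let $k$ be a hyperbolic knot, and let $\g,\g'$ be representations of $\pi$ over a field $\F$. Suppose that $\tau_{\g\otimes\b}\doteq\tau_{\g'\otimes\b}$ for every twist $\b$ for which both sides are nonzero. Then $\g$ and $\g'$ have conjugate semisimplifications.
\end{prop}

\begin{proof}
By Remark \ref{ss} we may assume that $\F$ is algebraically closed. Suppose that the conclusion fails. In the Grothendieck group of representations, write
$$[\g]-[\g']=d\sum_in_i[\a_i],$$
where $d\ge1$, the $\a_i$ are inequivalent and irreducible, and the integers $n_i$ have greatest common divisor $1$. Some $n_i$ is nonzero in $\F$. Traces of inequivalent irreducible representations over an algebraically closed field are linearly independent, so $\chi=\sum n_i\tr\a_i$ is not identically zero. By Lemma \ref{coset} and Proposition \ref{chebotarev}, some fibered cover $N$ has a regular element $g$ with $\chi(g)\ne0$ and $\e(g)\ne0$.

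Let $\rho$ be an integral representation of $\pi_1N$ with finite image. By Lemma \ref{twovariable}, the $d$th power of $\prod_iZ_{\a_i\otimes\rho}^{\,n_i}$ lies in $\F(s)$. Since $\F(s)$ is algebraically closed in $\F(s,t)$, the product itself lies in $\F(s)$. Taking the coefficient of $s$ and using (\ref{lefschetz}), we find that
$$\sum_c\ind(c)\,t^{\e(c)}\chi(c)\tr\rho(c)\in\F.$$
By linearity we may replace $\tr\rho$ by the function $T$ of Lemma \ref{isolate}. Then $\pm t^{\e(g)}\chi(g)T(g)\in\F$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $k$ be a hyperbolic knot, $\F$ any field, and $\g:\pi\to{\rm GL}_n\F$ a representation. Then $\tau_{\g\otimes\b}(t)$ is reciprocal for every twist $\b$ if and only if the semisimplification of $\g$ is conjugate to its dual.
\end{theorem}

\begin{proof}
By (\ref{twistdual}), reciprocality of $\tau_{\g\otimes\b}$ means that $\tau_{\g\otimes\b}\doteq\tau_{\bar\g\otimes\b}$. If $\g$ and $\bar\g$ have conjugate semisimplifications, this holds by Remark \ref{ss}. The converse is Proposition \ref{rigidity} with $\g'=\bar\g$.
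\end{proof}

\begin{cor}\label{exactly}
A knot is trivial or hyperbolic if and only if it has the following property: every semisimple $\g:\pi\to{\rm SL}_n\C$, for any $n$, such that all $\tau_{\g\otimes\b}$ are reciprocal is self-dual.
\end{cor}

\begin{proof}
For the trivial knot, $\tau_\g=1/\det(t\g(x_0)-I)$, and the property is clear. For hyperbolic knots it follows from Theorem \ref{main}. By Thurston's theorem, any other knot is a torus knot or a satellite, so Example \ref{torus} or Proposition \ref{satellite} applies.
\end{proof}

\begin{cor}\label{finite}
Let $k$ be a hyperbolic knot and $n\ge1$. There are twists $\b_1,\dots,\b_r$ such that, for every field $\F$, a representation $\g:\pi\to{\rm GL}_n\F$ has self-dual semisimplification if and only if $\tau_{\g\otimes\b_1},\dots,\tau_{\g\otimes\b_r}$ are reciprocal. If $k$ is fibered, one can take $r=1$.
\end{cor}

\begin{proof}
Representations $\pi\to{\rm GL}_n\F$ correspond to ring homomorphisms $A\to\F$, where $A$ is a finitely generated ring that carries a universal representation. For a twist $\b$, formula (\ref{wada}) gives a universal numerator and denominator $D,E\in A[t^{\pm1}]$, and $E$ is nonzero modulo every prime ideal. Put $F(t)=D(t)E(t^{-1})$, and let its exponents lie in $[-d,d]$. Then $\tau_{\g\otimes\b}$ is reciprocal exactly when the kernel of $A\to\F$ contains the coefficients of $F(t^{-1})\pm t^jF(t)$ for some sign and some $|j|\le2d$. This defines a closed subset of ${\rm Spec}\,A$. Since $A$ is Noetherian, finitely many of these closed sets have the same intersection as all of them. Now use Theorem \ref{main}.

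If $k$ is fibered, then no torsion vanishes. Indeed, for $N=X$ and $\phi=\e$, each $A_i(t)$ is $t$ times a constant matrix, and (\ref{zeta}) applies with $z=1$. For nonzero $a$ in the algebraic closure of $\F$, let $e_i(a)$ be the order of $\tau_{\g\otimes\b_i}(t)/\tau_{\g\otimes\b_i}(t^{-1})$ at $a$. There is an integer $c$, independent of $\F$, $\g$, $i$ and $a$, with $|e_i(a)|<c$. Let $\b$ be the direct sum over $i$ of $c^i$ copies of $\b_i$. Then $\tau_{\g\otimes\b}$ is reciprocal if and only if $\sum_ic^ie_i(a)=0$ for all $a$. This happens if and only if every $e_i(a)$ is zero.
\end{proof}

\begin{remark}
By Proposition \ref{finitefails}, the list in Corollary \ref{finite} must depend on $n$. Our proof does not bound its size. We do not know whether one twist suffices when $k$ is not fibered; the difficulty is that a torsion can vanish. Nor have we determined which representations pass all of the tests when $k$ is not hyperbolic.
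\end{remark}

For fibered knots the criterion can be stated without twists.

\begin{cor}
Let $k$ be a fibered hyperbolic knot. A semisimple representation $\g$ is self-dual if and only if $\tau(N,\g)$ is reciprocal for every connected finite cover $N$ of $X$.
\end{cor}

\begin{proof}
By (\ref{shapiro}), the condition says that $\tau_{\g\otimes P}$ is reciprocal for every finite permutation representation $P$. Let $\b$ be any twist. Artin's induction theorem gives $d\ge1$ and permutation representations $P,P'$ such that $\b^{\oplus d}\oplus P\cong P'$ over $\mathbb Q$. By Remark \ref{ss}, we have $\tau_{\g\otimes\b}^d\,\tau_{\g\otimes P}\doteq\tau_{\g\otimes P'}$. None of these torsions vanishes, so the condition implies that $\tau_{\g\otimes\b}$ is reciprocal. Now use Theorem \ref{main}.
\end{proof}

An irreducible self-dual complex representation of odd dimension preserves a nondegenerate symmetric form. So Theorem \ref{main} has the following consequence in the lowest dimension where, by \cite{hsw}, a special linear representation can fail to have reciprocal torsion.

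\begin{cor}
Let $k$ be hyperbolic and $\g:\pi\to{\rm SL}_3\C$ irreducible. Then $\tau_{\g\otimes\b}(t)$ is reciprocal for every twist $\b$ if and only if $\g$ is conjugate into ${\rm SO}_3\C$.
\end{cor}

Example \ref{torus} shows that this fails for every nontrivial torus knot.

\end{document}
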